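\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\dlog}{d\log}

\begin{document}

\title{Periodic Points on Gothic and Arabesque Veech Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the periodic points of a non-square-tiled Veech surface in the gothic or arabesque locus are the zeros of the form and the fixed points of its involution.
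This completes the classification of periodic points for the five known infinite families of primitive Teichm\"uller curves in genus at most four.
The main tool, valid on any Veech surface, is a formula relating the height of a periodic point in a cylinder to integrals on the stable curve at the corresponding cusp.
\end{abstract}

\maketitle

\section{Introduction}

A translation surface $(X,\omega)$ is a \emph{Veech surface} if the derivatives of its affine automorphisms form a lattice in $\mathrm{SL}(2,\RR)$.
A point of such a surface is \emph{periodic} if its orbit under the affine automorphisms is finite.
The zeros of $\omega$ are periodic, and so are the fixed points of any involution $J$ with $J^*\omega=-\omega$.
Periodic points decide which branched covers are again Veech surfaces, and they govern the finite blocking problem \cite{AW}.

Gutkin--Hubert--Schmidt \cite{GHS} proved that there are finitely many periodic points unless the surface is square-tiled, and Chowdhury--Everett--Freedman--Lee \cite{CEFL} gave an algorithm that computes them on any one surface.
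Whole families are harder.
Five infinite families of primitive Teichm\"uller curves are known in genus at most four \cite{McMSurvey}: the Weierstrass curves in genus two, three and four, the \emph{gothic} curves of McMullen--Mukamel--Wright \cite{MMW}, and the \emph{arabesque} curves of Eskin--McMullen--Mukamel--Wright \cite{EMMW}.
M\"oller \cite{MoPer} found the periodic points in genus two.
Freedman \cite{Free} treated the other two Weierstrass families, using \cite{CEFL} for small discriminants.
In unbounded genus, regular polygons were handled by Apisa--Saavedra--Zhang \cite{ASZ} and Ward surfaces by B.~Wright \cite{BW}.

The gothic and arabesque families have remained open.
Freedman \cite[\S1]{Free} asks whether their periodic points are again fixed points of an involution; see also \cite[Problem 1.5]{AW}.
Surfaces in both families have genus four and come with an involution $J$ (see Section~\ref{sec:loci}).
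We settle the problem for every nonsquare discriminant.

\begin{theorem}\label{thm:main}
Let $(X,\omega)$ be a non-square-tiled Veech surface.
\begin{enumerate}
\item If it is gothic, its periodic points are the six fixed points of $J$. Three of these are the zeros of $\omega$.
\item If it is arabesque, its periodic points are the two zeros of $\omega$ and the two fixed points of $J$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $(X,\omega)$ be as in Theorem~\ref{thm:main}, and let $S$ be the set of six or four points listed there.
A translation cover of $(X,\omega)$ is a Veech surface if and only if it is branched only over $S$.
If two distinct points of $X$ are finitely blocked, then both lie in $S$ or they are exchanged by $J$.
\end{corollary}

The arguments of \cite{CEFL,Free} apply the Rational Height Lemma, which says that a periodic point has rational relative height in a cylinder, in several directions on an explicit polygon.
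We use no polygonal models, no list of components of the loci, and no computer.
Instead we identify the rational number.
Stretching the cylinders in a periodic direction gives a stable curve with one node for each cylinder.
This curve carries certain \emph{rational forms}, defined in Section~\ref{sec:rational}.

\begin{theorem}[Height Formula]\label{thm:height-intro}
Let $P$ be a periodic point at relative height $s$ in a cylinder of a non-square-tiled Veech surface.
Let $n^-,n^+$ be the branches of the corresponding node at the bottom and top of the cylinder, and let $z^\pm$ be a zero of $\omega$ on the component containing $n^\pm$.
Then every rational form $\eta$ that is regular at this node satisfies
\[
(1-s)\int_{z^-}^{n^-}\eta+s\int_{z^+}^{n^+}\eta\ \in\ 2\pi i\,\QQ .
\]
\end{theorem}

In our two families the integrals are logarithms of explicit algebraic numbers, so the formula is a multiplicative relation.
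Galois conjugation and a unit equation show that only the heights $\frac13,\frac12,\frac23$ can occur.
It follows that a periodic point is torsion of order two or three.
For arabesque surfaces this can be checked directly on one stable curve.
For gothic surfaces, an extra periodic point would give a nonvanishing holomorphic function on a finite cover of the Teichm\"uller curve that tends to zero at every cusp.

Our starting point is M\"oller's theorem that periodic points are torsion \cite{MoPer}.
The idea of reading torsion conditions on stable curves is due to M\"oller \cite{MoPer} and McMullen \cite{McMTorsion}, and multiplicative relations among cross-ratios at cusps were developed by Bainbridge--M\"oller \cite{BM}.
The equations we use for the two loci are forms of those in \cite{MMW,EMMW}.
We do not treat the Bouw--M\"oller curves in general, nor the series in genus 13 recently constructed in \cite{Corona}.

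Section~\ref{sec:background} gives background on periods, cusps and the two loci.
Section~\ref{sec:height} proves the Height Formula.
Sections~\ref{sec:arabesque} and~\ref{sec:gothic} prove Theorem~\ref{thm:main} for arabesque and gothic surfaces respectively.

\section{Background}\label{sec:background}

Throughout, $(X,\omega)$ is a non-square-tiled Veech surface with trace field $K$ of degree $d\ge2$.

\subsection{Periods and torsion}

Let $\Lambda\subset\CC$ be the group of absolute periods of $\omega$.
Then $\Lambda_\QQ=\QQ\Lambda$ is a two-dimensional vector space over $K$ \cite{KS}.
Let $H\subset H^1(X,\QQ)$ be the smallest subspace whose real span contains $\Real\omega$ and $\Imag\omega$.
It is dual to $\Lambda_\QQ$, and $K$ acts on it by operators that are self-adjoint for the intersection form.
We use three known results.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
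\item \textup{(M\"oller \cite{MoVHS})} On every surface in the $\GL^+(2,\RR)$-orbit, $H$ is a Hodge substructure. We write $\Omega$ for its $d$-dimensional space of holomorphic forms.
\item \textup{(M\"oller \cite{MoPer})} If a path $\sigma$ joins two periodic points, there is a rational cycle $\delta$ with $\int_\sigma\eta=\int_\delta\eta$ for all $\eta\in\Omega$.
\item \textup{(McMullen \cite[Theorem A.1]{McMInf})} If $d=2$, every nonzero vector of $\Lambda$ points in a periodic direction.
\end{enumerate}
\end{theorem}

A rational cycle with zero $\omega$-period annihilates $H$, by minimality.
So the cycle $\delta$ in (2) may be any cycle with the same $\omega$-period as $\sigma$, and one $\delta$ works for the whole orbit.

\subsection{Cusps}\label{sec:cusps}

Suppose that $(X,\omega)$ is horizontally periodic.
A horizontal cylinder $C$ has circumference $c_C$, height $h_C$ and modulus $m_C=h_C/c_C$.
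The moduli are commensurable, and we write $m_0$ for the smallest.
A periodic point in $C$ has rational relative height \cite[Lemma 5.4]{Apisa}.
Put $L=\Lambda_\QQ\cap\RR$, a line over $K$.

\begin{lemma}\label{lem:norm}
Suppose $d=2$, and scale $\omega$ so that $L=K$. Then $\sum_C m_CN(c_C)=0$, where $N$ is the norm of $K$. In particular the circumferences span $L$ over $\QQ$.
\end{lemma}

\begin{proof}
After a shear, $\Real\omega$ is a $K$-rational class.
Its Galois conjugate lies in the other eigenspace of $K$, so it is orthogonal to $\Imag\omega$.
The class $\Imag\omega$ is Poincar\'e dual to the sum of the core curves weighted by the $h_C$.
Hence $\sum h_Cc_C'=0$, where $c'$ is the conjugate of $c$.
The norms therefore do not all have the same sign, so the circumferences are not all commensurable.
\end{proof}

Let $X_t$ be the surface stretched vertically by a factor $t$.
As $t\to\infty$ it converges to a stable curve $X_\infty$, obtained by replacing each cylinder by two half-infinite cylinders that meet at a node.
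The limit of $\omega$ has residues $\pm c_C/2\pi i$ at this node.
Points on horizontal saddle connections are smooth points of $X_\infty$.
By a \emph{component} we mean a component of the normalization.
Each component contains a zero of $\omega$.
We call a cylinder a \emph{loop} if its two ends lie on the same component, and an \emph{edge} otherwise.
The height of a loop lies in $\Imag\Lambda$.

The flat structure gives exponential coordinates $\xi^\pm$ at the branches $n^\pm$ of a node.
The surface $X_t$ is obtained from $X_\infty$ by the plumbing $\xi^-\xi^+=q_C$, where $|q_C|=e^{-2\pi m_Ct}$.

We will also meet limits of the family taken in other algebraic coordinates.
A component of such a limit is either a component of $X_\infty$ or a sphere that arises by blowing up.
On such a sphere a suitable multiple of $\omega$ converges to $d\xi/\xi$ or to $\xi^kd\xi$ with $k\ge0$.
This gives the following criterion.
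\begin{itemize}
\item[$(\ast)$] If the limit form on a component has a zero, then either the component belongs to $X_\infty$ and all poles are simple, or it is a sphere with exactly one zero and one pole.
\end{itemize}

\subsection{The gothic and arabesque loci}\label{sec:loci}

A form in $\mathcal H(2,2,2)$ is \emph{gothic} \cite{MMW,MTT} if it has the following two structures.
There is an involution $J$ with $J^*\omega=-\omega$ whose fixed points are the zeros $z_1,z_2,z_3$ and three regular points $P_0,P_1,P_2$.
There is also a map $\pi\colon X\to E$ of degree three to an elliptic curve, with $\pi\circ J=-\pi$ and $\pi(z_i)=0$ for all $i$.
Gothic forms make up a closed invariant variety of dimension four.
The non-square-tiled Veech surfaces in it are primitive, so $J$ is unique.

The \emph{arabesque} locus is the four-dimensional orbit closure in $\mathcal H(3,3)$ generated by unfoldings of quadrilaterals with angles $(1,1,2,8)\pi/6$ \cite{EMMW}.
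We need only the following property of its members.
\begin{itemize}
\item[$(\ast\ast)$] There is an involution $J$ with $J^*\omega=-\omega$ that has exactly two fixed points $P_0,P_1$ and exchanges the zeros $z,Jz$. The divisor $3z-3Jz$ is principal.
\end{itemize}
To see this, consider the four-parameter family
\[
y^3-3b(x)y=l(x)w,\qquad w^2=x^2-4,\qquad \omega=\frac{dx}{w(y^2-b)},
\]
with $b$ and $l$ linear.
Its smooth members satisfy $(\ast\ast)$ with $J(x,y,w)=(x,-y,-w)$, and those with $b=0$ are the unfoldings.
The anti-invariant relative cohomology has dimension five, and Abel's theorem imposes one rational linear condition on it.
So the closure of the family is a four-dimensional invariant variety, and it is the arabesque locus.
Property $(\ast\ast)$ is closed.

In both loci the points listed in Theorem~\ref{thm:main} are periodic, since only finitely many affine automorphisms have derivative $-I$.
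Note that a $J$-invariant cylinder contains two fixed points of $J$, both on its core curve.

\section{Heights of periodic points}\label{sec:height}

Section~\ref{sec:rational} defines rational forms, and Section~\ref{sec:formula} proves the Height Formula together with a second-order refinement.
Section~\ref{sec:order} explains how heights control the order of a torsion point.
The surface is horizontally periodic throughout.

\subsection{Rational forms}\label{sec:rational}

Let $\Omega_t$ denote the space $\Omega$ on $X_t$.
Cycles disjoint from the core curves have real $\omega$-periods, and they contain a Lagrangian subspace of $H_1(X,\QQ)$.
A holomorphic form is determined by its periods on a Lagrangian.
Hence the period map $\Omega_t\to\Hom(L,\CC)$ is injective, and so bijective.

For a $\QQ$-linear map $\lambda\colon L\to\QQ$, let $\eta_t\in\Omega_t$ be the form with
$\int_\delta\eta_t=2\pi i\,\lambda(\int_\delta\omega)$
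whenever $\int_\delta\omega$ is real.
It is a fixed linear combination of normalized differentials, and these depend holomorphically on the plumbing parameters \cite{Yamada}.
So there is a stable form $\eta$ on $X_\infty$ such that
\begin{equation}\label{eq:conv}
\eta_t=\eta+O(e^{-2\pi m_0t})
\end{equation}
on compact sets away from the nodes.
We call $\eta$ a \emph{rational form}.
Its residues at the node of $C$ are $\pm\lambda(c_C)$.
Theorem~\ref{thm:known}(2) immediately gives the following.

\begin{lemma}\label{lem:constant}
Let $\sigma$ be a rational combination of paths between periodic points, and suppose $\int_\sigma\omega$ is real. Then $\int_\sigma\eta_t=2\pi i\,\lambda(\int_\sigma\omega)$ for all $t$.
\end{lemma}

If $\eta$ is regular at a point $n$ of a component, we put
\[
\ell_\eta(n)=\int_z^n\eta\ \in\ \CC/2\pi i\QQ,
\]
where $z$ is a zero of $\omega$ on that component.
By Lemma~\ref{lem:constant} this depends on neither the zero nor the path.
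All logarithms below are taken in the $\QQ$-vector space $\CC/2\pi i\QQ$.

\subsection{The Height Formula}\label{sec:formula}

We restate Theorem~\ref{thm:height-intro} with an addition.

\begin{theorem}\label{thm:height}
Let $P$ be a periodic point at relative height $s\in(0,1)$ in $C$. Let $\eta$ be a rational form that is regular at the node of $C$.
\begin{enumerate}
\item We have $(1-s)\ell_\eta(n^-)+s\,\ell_\eta(n^+)=0$.
\item If $\eta$ is nonzero at both $n^-$ and $n^+$, and $s\neq\frac12$, then $m_C>2m_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F^\pm(\xi^\pm)$ be the local primitive of $\eta$ that vanishes at $n^\pm$.
The form $\eta_t$ has period zero around $C$.
By its Laurent expansion, on the annulus $|\xi^\pm|\le\frac12$ it equals $d\bigl(F^-_t(\xi^-)+F^+_t(\xi^+)\bigr)$, where the $F^\pm_t$ are holomorphic on a disc and vanish at $0$.
By \eqref{eq:conv} we have $F^\pm_t=F^\pm+O(e^{-2\pi m_0t})$.

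Let $\sigma'$ be a path across $C$ from a zero $z^-$ on the bottom to a zero $z^+$ on the top, passing through $P$.
Let $\sigma$ be its part from $z^-$ to $P$.
Write $I^\pm=\int_{z^\pm}^{n^\pm}\eta$ along the limiting paths. Then
\begin{align*}
\int_{\sigma'}\eta_t&=I^--I^++O(e^{-2\pi m_0t}),\\
\int_{\sigma}\eta_t&=I^-+F^-(\xi^-(P))+F^+(\xi^+(P))+O(e^{-2\pi m_0t}).
\end{align*}
The chain $\sigma-s\sigma'$ has real $\omega$-period.
By Lemma~\ref{lem:constant}, its $\eta_t$-period is a constant in $2\pi i\QQ$.
Now $|\xi^-(P)|=e^{-2\pi sm_Ct}$ and $|\xi^+(P)|=e^{-2\pi(1-s)m_Ct}$.
Letting $t\to\infty$ shows that the constant is $(1-s)I^-+sI^+$, which proves (1).

Subtracting the constant leaves
\[
F^-(\xi^-(P))+F^+(\xi^+(P))=O(e^{-2\pi m_0t}).
\]
Under the hypotheses of (2), the left side has exact order $e^{-2\pi\min(s,1-s)m_Ct}$.
Hence $\min(s,1-s)\,m_C\ge m_0$.
\end{proof}

\subsection{From heights to torsion orders}\label{sec:order}

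Suppose $d=2$, and let $\Lambda^*=\Hom(\Lambda,\ZZ)$.
Each nonzero $\varphi\in\Lambda^*$ is the trace of a $K$-linear map $\Lambda_\QQ\to K$, so it vanishes on exactly one $K$-line.
We call this line the \emph{direction of $\varphi$}.
It is a periodic direction by Theorem~\ref{thm:known}(3).
When we discuss a direction we rotate it to be horizontal.
The functionals with horizontal direction, together with $0$, form the group $\Hom(\Imag\Lambda,\ZZ)$.
This proves the following.

\begin{lemma}\label{lem:order}
Let $\tau\in\Lambda_\QQ$. Then $\Imag\tau\in\Imag\Lambda$ if and only if $\varphi(\tau)\in\ZZ$ for all $\varphi$ with horizontal direction.
\end{lemma}

As an illustration, we recover M\"oller's theorem for $\mathcal H(2)$.
At each cusp the normalization is a sphere with nodes $\pm p_1$ and $\pm p_2$, the zero $z$ is at infinity, and $p_1/p_2$ is real.
The Height Formula for $\eta=\dlog\frac{p_2-p}{p_2+p}$ reads $(1-2s)\log\frac{p_2-p_1}{p_2+p_1}=0$, so $s=\frac12$.
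By Lemma~\ref{lem:order}, $2\int_z^P\omega\in\Lambda$.
Hence $2P-2z$ is principal, and $P$ is a Weierstrass point.

\section{Arabesque surfaces}\label{sec:arabesque}

Let $(X,\omega)$ be arabesque.
The anti-invariant cohomology has dimension four, so it equals $H$, and $d=2$.
Call a periodic direction \emph{irreducible} if $X_\infty$ is irreducible.
Section~\ref{sec:irr} analyzes periodic points in such directions, and Section~\ref{sec:many} shows that there are enough of them.

\subsection{Irreducible cusps}\label{sec:irr}

Let $\zeta=e^{2\pi i/3}$.

\begin{lemma}\label{lem:irr}
In an irreducible direction, the normalization of $X_\infty$ is a sphere with coordinate $u$ in which $z=\infty$, $Ju=1/u$, $P_0=1$ and $P_1=-1$.
There are four cylinders, in two pairs exchanged by $J$.
The nodes of the $j$-th pair are $\{\zeta u_j,\zeta^{-1}u_j\}$ and its image under $J$.
Put $p_j=u_j+u_j^{-1}$ and
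\[
\chi_j(u)=\frac{\zeta^{-1}u+\zeta u^{-1}-p_j}{\zeta u+\zeta^{-1}u^{-1}-p_j}.
\]
Then $\eta_j=\dlog\chi_j$ is a rational form, $p_1\neq p_2$, and $p_1p_2=-2$.
The number $r=p_1^2$ lies in $K$ and has negative norm.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:norm}, an anti-invariant stable form is determined by its residues.
So the normalization $\widetilde X$ has no anti-invariant holomorphic forms, and it has the same genus $g$ as $\widetilde X/J$.
Thus $J$ has $2-2g$ fixed points on $\widetilde X$.

The line bundle $\mathcal O(3z-3Jz)$ is trivial on each $X_t$ and has degree zero on the irreducible curve $X_\infty$, so it is trivial there too.
This gives a function $f$ on $X_\infty$ with divisor $3z-3Jz$, which we scale so that $f\circ J=1/f$.
The fibre $f^{-1}(1)$ is $J$-invariant of degree three, so $J$ has a fixed point, and $g=0$.
Choose $u$ with $z=\infty$ and $Ju=1/u$. Then $f$ is a multiple of $u^3$.

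The anti-invariant form $\omega$ has no residue at $u=\pm1$.
So these are smooth points, and they are $P_0$ and $P_1$.
Hence no cylinder is $J$-invariant.
The two branches of a node have the same value of $u^3$, so the nodes are as stated.

Comparing residues gives $2\pi i\,\omega=c_1\eta_1+c_2\eta_2$, where $|c_j|$ is the circumference of the $j$-th pair.
By Lemma~\ref{lem:norm}, $c_2/c_1$ has negative norm, and the $\eta_j$ are rational forms.
Near infinity,
\[
\log\chi_j=\text{const}-\sum_{k\ge1}\frac{(\zeta^k-\zeta^{-k})(u_j^k+u_j^{-k})}{k\,u^k}.
\]
The triple zero of $\omega$ gives $c_1p_1+c_2p_2=0$ and $c_1(p_1^2-2)+c_2(p_2^2-2)=0$.
Hence $(p_1-p_2)(p_1p_2+2)=0$.
The two pairs of nodes are different, so $p_1\neq p_2$.
Finally $r=-2p_1/p_2=2c_2/c_1$.
\end{proof}

The homology of $X$ is generated by the four core curves and four cycles that each cross one cylinder once.
Since $J$ negates periods, $\Lambda$ is generated by $c_1$, $c_2$ and two more elements. As $\Lambda$ has rank four,
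\begin{equation}\label{eq:real}
\Lambda\cap\RR=\ZZ c_1+\ZZ c_2 .
\end{equation}

\begin{lemma}\label{lem:arab-local}
Let $P$ be periodic, put $\tau=\int_{P_0}^P\omega$, and fix an irreducible direction.
\begin{enumerate}
\item If $P$ lies in a cylinder, its relative height is $\frac12$.
\item If $6\tau\in\Lambda$, then $P$ lies in no cylinder.
\item If $3\tau\in\Lambda$, then $P$ is one of $z,Jz,P_0,P_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry we may assume in (1) and (2) that the cylinder has node $\{\zeta u_1,\zeta^{-1}u_1\}$.
Put
\[
A=\chi_2(\zeta u_1)\,\chi_2(\zeta^{-1}u_1),\qquad B=\chi_2(\zeta u_1)/\chi_2(\zeta^{-1}u_1).
\]
We have $\chi_2(\zeta u_1)=(p_1-p_2)/(p'-p_2)$ and $\chi_2(\zeta^{-1}u_1)=(p''-p_2)/(p_1-p_2)$, where $p'+p''=-p_1$ and $p'p''=p_1^2-3$.
Using $p_1p_2=-2$, we find
\[
A+A^{-1}=\frac{2+r}{1-r},\qquad B=\frac{(r+2)^2}{(r-1)(r-4)}.
\]

(1) The Height Formula for $\eta_2$ says $\log A=\pm(1-2s)\log B$.
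If $s\neq\frac12$, then $A^m=B^n$ for integers $m,n$ with $n\neq0$.
Since $N(r)<0$, we may apply an automorphism of $\overline\QQ$ to arrange that $r<0$.
Then $A+A^{-1}\in(-1,2)$, so $|A|=1$, and the real number $B$ equals $\pm1$.
But $B=1$ gives $r=0$, and $B=-1$ gives $2r^2-r+8=0$, which has no real root.

(2) Suppose $P$ lies in the cylinder.
Let $\sigma'$ be a closed path from $P_0$ that crosses this cylinder once, upward and through $P$, and crosses no other.
Let $\sigma$ be its part from $P_0$ to $P$.
By (1) and \eqref{eq:real}, the chain $6\sigma-3\sigma'$ has $\omega$-period in $\ZZ c_1+\ZZ c_2$.
By Lemma~\ref{lem:constant}, its $\eta_{2,t}$-period lies in $2\pi i\ZZ$.
Exponentiate, let $t\to\infty$, and use $\chi_2(1)=1$. This gives
\[
\chi_2(n^-)^6=\bigl(\chi_2(n^-)/\chi_2(n^+)\bigr)^3,
\]
that is, $A^3=1$.
Then $(2+r)/(1-r)$ is $2$ or $-1$, which is impossible for irrational $r$.

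(3) By (2), $P$ is a smooth point $u$ of $X_\infty$.
By \eqref{eq:real} and Lemma~\ref{lem:constant}, $\chi_1(u)^3=\chi_2(u)^3=1$.
For $u\neq0,\infty$, the equations $\chi_j(u)=1,\zeta,\zeta^2$ have the solutions $u=\pm1$, $u=-1/p_j$ and $u=-p_j$ respectively.
So if $u\notin\{0,\infty,\pm1\}$, then $p_1=p_2$ or $p_1p_2=1$.
Both contradict Lemma~\ref{lem:irr}.
\end{proof}

\subsection{Finding irreducible directions}\label{sec:many}

Put $\kappa=\int_z^{Jz}\omega$. By Abel's theorem, $3\kappa\in\Lambda$.

\begin{lemma}\label{lem:criterion}
If the horizontal direction is periodic and $\Imag\kappa\in\Imag\Lambda$, then it is irreducible.
\end{lemma}

\begin{proof}
Suppose instead that $X_\infty$ has two components $V\ni z$ and $JV$.
The form $\omega$ has degree three on $V$, so it has an odd number of poles there.
The number of edges is therefore odd, and by the residue theorem it is at least three.

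Choose a path $\sigma$ from $z$ to $Jz$ with real period.
Let $k_C$ be the net number of upward crossings of $C$ by the anti-invariant chain $\sigma-J\sigma$.
Then $\sum k_Cm_Cc_C=0$.
The moduli are commensurable, so $\sum k_Cm_C\lambda(c_C)=0$ for every $\QQ$-linear $\lambda\colon L\to\QQ$.

Residue vectors of stable forms are exactly the cycles of the dual graph.
So the vectors $(\lambda(c_C))$ span the anti-invariant cycles, and $(k_Cm_C)$ is orthogonal to these.
It is orthogonal to the invariant cycles by symmetry.
Hence it is a gradient: when all edges are oriented from $V$ to $JV$, the number $k_Cm_C$ is the same on each of them.
The integers $k_C$ on the edges then have the same sign and add up to $2$.
So there are at most two edges, a contradiction.
\end{proof}

\begin{lemma}\label{lem:many}
The functionals $\varphi\in\Lambda^*$ with irreducible direction generate a group that contains $3\Lambda^*$.
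\end{lemma}

\begin{proof}
Let $\mathcal O=\ZZ[\theta]$ be the order $\{k\in K:k\Lambda\subset\Lambda\}$.
We first show that $\Lambda/3\Lambda$ is free over $\mathcal O/3$.
It is the anti-invariant part of $H_1(X,\mathbb F_3)$, so it is symplectic of dimension four.
The operator $\theta$ is self-adjoint on it, and it is not scalar by the definition of $\mathcal O$.
If $\mathcal O/3$ is a field, there is nothing to prove.
If $\theta$ has two eigenvalues in $\mathbb F_3$, both eigenspaces are symplectic, so both have dimension two.
If $(\theta-a)^2=0$, then $\theta-a$ has rank two, because the form $\langle(\theta-a)\,\cdot\,,\cdot\rangle$ is alternating.
In each case the module is free of rank two.

Every ideal of $\mathcal O/3$ is principal, so the class of $3\kappa$ lies in a free summand of rank one.
The annihilator of this summand in $\Lambda^*/3\Lambda^*$ is free of rank one. Let $\varphi_0$ be a generator.

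Let $\varphi\in\Lambda^*$ reduce to $\varphi_0$.
Then $\varphi$ and $\varphi\circ\theta$ take integer values on $\kappa$ and are independent modulo $3$.
So they generate a subgroup of index prime to $3$ in the group of functionals with their direction.
Since $3\kappa\in\Lambda$, that whole group takes integer values on $\kappa$.
By Lemmas~\ref{lem:order} and~\ref{lem:criterion}, the direction of $\varphi$ is irreducible.
The differences of such functionals $\varphi$ give all of $3\Lambda^*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(2)}

Let $P$ be periodic and $\tau=\int_{P_0}^P\omega$.
In an irreducible direction every cylinder is a loop, so Lemma~\ref{lem:arab-local}(1) gives $2\Imag\tau\in\Imag\Lambda$.
By Lemmas~\ref{lem:order} and~\ref{lem:many}, $6\tau\in\Lambda$.
Now Lemma~\ref{lem:arab-local}(2) gives $\Imag\tau\in\Imag\Lambda$ in every irreducible direction, and the same two lemmas give $3\tau\in\Lambda$.
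Lemma~\ref{lem:arab-local}(3) finishes the proof. \qed

\section{Gothic surfaces}\label{sec:gothic}

Let $(X,\omega)$ be gothic.
Section~\ref{sec:types} classifies the stable curves at its cusps.
Section~\ref{sec:locate} shows that an extra periodic point must stay away from the regular fixed points of $J$ at every cusp.
Section~\ref{sec:finish} shows that this is impossible.

\subsection{The three types of cusp}\label{sec:types}

The quotient $X/J$ has genus one.
The pullback of its holomorphic form vanishes at the six fixed points.
Dividing it by $\omega$ gives an odd function $y$ with
\begin{equation}\label{eq:div}
\operatorname{div}y=P_0+P_1+P_2-z_1-z_2-z_3 .
\end{equation}
The symmetric functions of $y$ along the fibres of $\pi$ have poles only at the origin of $E$, of orders at most $1$, $2$ and exactly $3$.
Taking parity into account, we obtain equations
\begin{equation}\label{eq:model}
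y^3-3b(x)y=w,\qquad w^2=q(x),\qquad \deg b\le1,\quad\deg q=3,
\end{equation}
where the second equation defines $E$.
This triple cover of $E$ has arithmetic genus four, so it is isomorphic to $X$.
Its discriminant is
\begin{equation}\label{eq:disc}
\Delta=q-4b^3=(y^2-b)^2(y^2-4b).
\end{equation}
It has degree three in $x$, because the three zeros are distinct.

Up to scale, $\omega=dx/(w(y^2-b))$.
The anti-invariant forms with trace zero on $E$ are spanned by $\omega$ and $x\omega$, and they come from a rational subspace of cohomology.
Hence $d=2$ and $\Omega=\langle\omega,x\omega\rangle$.

\begin{proposition}\label{prop:types}
At each cusp, after relabelling, $X_\infty$ has a rational component $V$ containing $z_2,z_3$ and one other component containing $z_1$.
The nodes lie over two finite values $x_1,x_2$ of $x$; we speak of cylinders of class $1$ and class $2$.
There are two cylinders of class $2$, and they are edges exchanged by $J$.
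One of the following holds.
\begin{itemize}
\item[(A)] The other component $U$ is rational and contains $P_0$.
Class $1$ consists of two edges and a $J$-invariant loop at $V$.
The function $x$ is unramified at every branch of a node.
\item[(B)] The other component $U$ is rational and contains $P_0$.
Class $1$ consists of two loops at $V$ and a $J$-invariant loop at $U$.
\item[(C)] The other component $W$ has genus one and contains $P_0,P_1,P_2$, and $x\equiv x_2$ on it.
Class $1$ consists of two loops at $V$.
\end{itemize}
In types \textup{(A)} and \textup{(B)}, the three cylinders of class $1$ have equal moduli, and the invariant one has twice the circumference of the other two.

In types \textup{(B)} and \textup{(C)}, there is $x_3\neq x_1,x_2$ such that $V$ is the double cover of the line $p^2=x-x_3$ branched over $x=x_2$.
On $V$ the form $\omega$ is a multiple of the pullback of $dx/((x-x_1)(x-x_2)p)$.
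In type \textup{(B)}, $U$ is this line, and $\omega|_U$ is the same form multiplied by $-2$.
\end{proposition}

\begin{proof}
After a finite base change, the coefficients in \eqref{eq:model} are meromorphic in a local parameter at the cusp.
Write $q=\epsilon^2\hat q$, $w=\epsilon\hat w$ and $\Delta=\delta\hat\Delta$, with $\hat q$ and $\hat\Delta$ monic.
Choose the affine coordinate $x$ so that the six roots of $\hat q\hat\Delta$ are bounded and do not all have the same limit.
Scale $y$ so that $\epsilon$ and $\delta$ are bounded and do not both tend to zero.
Then $b$ is bounded by \eqref{eq:disc}.
We use the same letters for the limits.
By Lemma~\ref{lem:norm}, no form $(x-x_0)\omega$ can have all its residues equal to zero.
So the nodes lie over at least two values of $x$.

\emph{Step 1: if $\delta\neq0$, then $X_\infty$ is the curve}
\[
X_*:\quad y^3-3by=\epsilon\hat w,\qquad\hat w^2=\hat q .
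\]
The curve $X_*$ is reduced of arithmetic genus four, and it has three smooth points over $x=\infty$.
Each component contains one of them, and $dx/(\hat w(y^2-b))$ has a double zero there.

Suppose some component does not belong to $X_\infty$.
By $(\ast)$ it is a sphere with one zero and one pole.
It has a coordinate $p$ with $x=p^2+x_0$, in which $y$ and $\hat w$ are odd polynomials and the form is a multiple of $dp/p^4$.
This forces $\hat w$ to be a multiple of $p^3$ and $y^2-b$ a multiple of $p^2$.
Then $\hat q=\hat\Delta=(x-x_0)^3$, contrary to our choice of $x$.

Each component of $X_\infty$ contains a zero, so the components of the two curves now correspond.
Thus $x,y,\hat w$ define a birational morphism $X_\infty\to X_*$.
The arithmetic genera agree, so it is an isomorphism.

\emph{Step 2: if $\delta\neq0$ and $\epsilon\neq0$, the cusp has type \textup{(A)}.}
Singular points lie over multiple roots of $q$ or $\Delta$.
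So $q$ has a multiple root $x_1$ and $\Delta$ has a multiple root $x_2\neq x_1$.
A cubic has at most one multiple root, so \eqref{eq:disc} gives $b(x_1)b(x_2)\neq0$.
The singularities are nodes, so both roots are exactly double.
There are three nodes over $x_1$ and two over $x_2$.

Let $x_3$ and $x_4$ be the remaining roots of $q$ and $\Delta$.
If $x_3=x_4$, then $b$ vanishes there, and $\epsilon^2(x-x_1)^2-\delta(x-x_2)^2$ is a multiple of $(x-x_3)^2$.
This is impossible, since it is a product of two non-proportional linear forms.
So $x_1,\dots,x_4$ are distinct.

The normalization is therefore a cover of the $x$-line of degree six, branched over $x_3$, $x_4$ and $\infty$.
The monodromies are involutions with zero, two and zero fixed sheets respectively.
They generate a Klein four-group with orbits of sizes two and four.
These orbits give rational components $U$ and $V$.

On $U$ we have $x=p^2+x_3$, and $y$ is a multiple of $p$.
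By \eqref{eq:model} and \eqref{eq:disc}, $y^2-3b$ vanishes on $U$ over $x_1$, and $y^2-b$ vanishes over $x_2$.
So $U$ contains one branch of each node with $y\neq0$.
The remaining node, with $y=0$, is a $J$-invariant loop at $V$.
The map $\pi$ is \'etale at the three nodes over $x_1$, so their moduli agree.
At these nodes $y^2-b$ takes the values $-b,2b,2b$, which gives the circumferences.

\emph{Step 3: if $\delta\neq0$ and $\epsilon=0$, the cusp has type \textup{(B)}.}
Now $b$ is a nonzero multiple of $x-x_2$ for some $x_2$.
The curve $X_*$ is the union of $U=\{y=0\}$ and $V=\{y^2=3b\}$, which meet over $x_2$.
There must be a node over another value of $x$, and all singularities are nodes.
Hence $\hat q=(x-x_1)^2(x-x_3)$ with $x_1,x_2,x_3$ distinct.
Put $p=\hat w/(x-x_1)$.
All the claims follow as in Step 2, since $y^2-b$ equals $-b$ on $U$ and $2b$ on $V$.

\emph{Step 4: if $\delta=0$, the cusp has type \textup{(C)}.}
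Again $b$ is a nonzero multiple of some $x-x_2$. Now $\hat q=(x-x_2)^3$, so $\hat\Delta\neq(x-x_2)^3$.
Put $v=y(y^2-b)/\sqrt\delta$.
By \eqref{eq:disc}, the sheets on which $y^2-b\to0$ converge to the curve
\[
V:\quad y^2=b,\qquad v^2=-\hat\Delta/3 .
\]
A multiple of $\omega$ converges there to $dx/((x-x_2)v)$, which has two double zeros.
If $\hat\Delta=(x-x_2)(x-x_1)^2$, then $V$ has two components, each with a zero, a double pole and further poles. This contradicts $(\ast)$.
Otherwise $V$ is irreducible, and by $(\ast)$ it is a component of $X_\infty$ with only simple poles.
So $\hat\Delta(x_2)\neq0$, and $\hat\Delta$ has no triple root.
The zero $z_1$ lies on a second component $W$.

Since $q=4b^3+\delta\hat\Delta$, the three roots of $q$ stay distinct at scale $\delta^{1/3}$ around the root of $b$.
So $E$ has a smooth limit.
Some component of $X_\infty$ of positive genus maps onto this limit, and $x\equiv x_2$ on that component. It must be $W$.
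The form $\omega$ has degree two on $W$, so $W$ has genus one and two poles.
These are joined to the two poles of $V$ over $x_2$.

There must be a node over another value of $x$, so $\hat\Delta=(x-x_1)^2(x-x_3)$.
Take $p$ to be a suitable multiple of $v/(x-x_1)$.
The four poles of $V$ over $x_1$ form two loops.
Finally, $J$ has four fixed points on $W$, so these are $z_1,P_0,P_1,P_2$.
\end{proof}

\subsection{Locating a periodic point at a cusp}\label{sec:locate}

Let $\eta_j$ be a rational form with poles only at the nodes of class $j$, normalized to have residues $\pm1$ at the non-invariant nodes of that class.
Thus $\eta_1$ is a multiple of $(x-x_2)\omega$, and $\eta_2$ is a multiple of $(x-x_1)\omega$.
We have $2\pi i\,\omega=c_1\eta_1+c_2\eta_2$, and $\rho=c_2/c_1\in K$ is irrational.
Write $\ell_j$ for $\ell_{\eta_j}$.
On the line $p^2=x-x_3$, put
\[
p_j=\sqrt{x_j-x_3},\qquad \psi_j=\frac{p_j-p}{p_j+p}.
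\]

\begin{lemma}\label{lem:heights}
Let $P$ be a periodic point in a cylinder $C$.
Then either $C$ is a loop and $P$ lies on its core curve, or $C$ is an edge of type \textup{(B)} and $P$ lies at relative height $\frac23$ measured from $U$.
\end{lemma}

\begin{proof}
\emph{Types \textup{(B)} and \textup{(C)}.}
On $V$, and on $U$ in type (B), the form $\eta_j$ is a nonzero rational multiple of $\dlog\psi_j$.
Since $\omega$ vanishes at $p=\infty$, the ratio $p_1/p_2$ is a nonzero rational multiple of $\rho$.
It is therefore real, and $\log\psi_2(p_1)=\log\psi_1(p_2)$ is nonzero.

The two branches of a loop have opposite residues, so they lie over $p_1$ and $-p_1$.
There $\ell_2$ takes opposite nonzero values, and the Height Formula gives $s=\frac12$.
On an edge of type (B), the value of $\ell_1$ at the $U$-end is $-2$ times its nonzero value at the $V$-end.
This gives $s=\frac23$ from $U$.
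On an edge of type (C), $\ell_1$ is zero at the $W$-end and nonzero at the $V$-end, so no $s\in(0,1)$ is possible.

\emph{Type \textup{(A)}.}
Put
\[
\alpha=\frac{\rho+1}{\rho-1},\qquad\beta=\frac{\rho+3}{\rho-3}=\frac{2\alpha-1}{2-\alpha}.
\]
On $U$ we may choose signs so that $\eta_j=\dlog\psi_j$.
Then $p_1+\rho p_2=0$, so $\ell_2(p_1)=\ell_1(p_2)=\log\alpha$.

On $V$ choose a coordinate $u$ with zeros $0,\infty$, so that $Ju=-u$.
The poles are $\pm u_0,\pm u_1,\pm u_2$, where $\pm u_0$ form the loop and $u_j$ is joined to $p_j$ for $j=1,2$.
The residues of $\omega$ at $u_0,u_1,u_2$ are proportional to $(r_0,r_1,r_2)=(2,-1,-\rho)$.
The two double zeros give $\sum r_iu_i=\sum r_i/u_i=0$.
Hence $r_k^2=(r_iu_i+r_ju_j)(r_i/u_i+r_j/u_j)$ for distinct $i,j,k$, and so
\[
\Bigl(\frac{u_i-u_j}{u_i+u_j}\Bigr)^2=\frac{r_k^2-(r_i+r_j)^2}{r_k^2-(r_i-r_j)^2}.
\]
This equals $\beta/\alpha$ for $(i,j)=(1,2)$ and $1/(\alpha\beta)$ for $(i,j)=(0,2)$. Therefore
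\begin{gather*}
\ell_2(\pm u_0)=\pm\tfrac12(\log\alpha+\log\beta),\qquad
\ell_2(u_1)=\tfrac12(\log\alpha-\log\beta),\\
\ell_1(u_2)=-\tfrac12(\log\alpha+3\log\beta).
\end{gather*}

Both $\log|\alpha|$ and $\log|\beta|$ have the sign of $\rho$.
So on the loop the Height Formula gives $s=\frac12$.
On an edge, with $s$ measured from $U$, it gives $\log\beta=k\log\alpha$, where
\[
k=\frac{2-s}{s}\ \text{ in class }1,\qquad k=\frac{2-3s}{3s}\ \text{ in class }2 .
\]
In particular $k$ is rational and positive.

If $\alpha$ has positive valuation at a prime of $K$, then $\beta=(2\alpha-1)/(2-\alpha)$ does not, which contradicts $k>0$.
The same applies to $1/\alpha$ and $1/\beta$.
So $\alpha$ and $\beta$ are units, and $N(2\alpha-1)=\pm N(2-\alpha)$.
Let $T=\Tr\alpha$.
If $N(\alpha)=-1$, this says $|3+2T|=|3-2T|$, so $T=0$ and $\alpha$ is rational.
Hence $N(\alpha)=1$ and $|T|\ge3$.
Since $\beta+2=3/(2-\alpha)$ is integral, $N(2-\alpha)=5-2T$ divides $9$.
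This leaves three cases:
\[
(T,\rho^2,k)=(3,5,2),\qquad(4,3,1),\qquad\bigl(7,\tfrac95,\tfrac12\bigr).
\]

In none of them is $s=\frac12$, which would need $k=3$ or $k=\frac13$.
In all of them $N(\rho)=-\rho^2$.
By Lemma~\ref{lem:norm}, the moduli of the two classes satisfy $m_1/m_2=\rho^2/3$, which lies between $\frac12$ and $2$.
The form used in the Height Formula is nonzero at both branches, because $x$ is unramified there.
This contradicts Theorem~\ref{thm:height}(2).
So the edges of type (A) contain no periodic points.
\end{proof}

\begin{lemma}\label{lem:odd}
A periodic point that lies in a $J$-invariant cylinder, or on the component $W$ of a cusp of type \textup{(C)}, is fixed by $J$.
\end{lemma}

\begin{proof}
Fix a small number $a>0$.
In the first case, let $\eta=\eta_2$, and let $R_t\subset X_t$ be the annulus $|\xi^\pm|\le a$ in the cylinder.
In the second case, let $\eta=\eta_1$, which vanishes on $W$.
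Let $R_t$ be the union of the saddle connections on $W$ with the two edges, cut off along the circles $|\xi|=a$ at their $V$-ends.
The region $R_t$ contains two fixed points of $J$ in the first case and four in the second.

Each cycle in $R_t$ has real $\omega$-period.
So does a path in $R_t$ from a fixed point to the periodic point $P$; in the first case this uses Lemma~\ref{lem:heights}.
By Lemma~\ref{lem:constant}, the integrals of $\eta_t$ along these cycles and this path are constant.
They tend to zero, so they vanish.
Thus $\eta_t$ has a primitive $\Phi_t$ on $R_t$ that vanishes at a fixed point and at $P$.
It is odd, so it vanishes at all the fixed points in $R_t$.

On each of the two boundary circles, $\Phi_t$ converges to the local primitive of $\eta$ that vanishes at the node.
The order of this zero is the ramification index of $x$ at that branch, which is one in the first case and two in the second.
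By the argument principle, for large $t$ the function $\Phi_t$ has exactly two or four zeros in $R_t$ respectively.
These are the fixed points, so $P$ is one of them.
\end{proof}

\begin{lemma}\label{lem:U}
A periodic point on the component $U$ of a cusp of type \textup{(B)} is fixed by $J$.
\end{lemma}

\begin{proof}
Let $P$ be periodic, let $Q$ be any regular fixed point of $J$, and put $\tau=\int_Q^P\omega$.
We first show that $2\tau\in\Lambda$ or $3\tau\in\Lambda$.

Consider any periodic direction.
The period of a path between two fixed points of $J$ lies in $\frac12\Lambda$.
So if $P$ lies on a saddle connection or on the core of a loop, then $2\Imag\tau\in\Imag\Lambda$.
Otherwise, by Lemma~\ref{lem:heights}, $P$ lies at height $\frac23h$ from $U$ in an edge of type (B) with height $h$, and $2h\in\Imag\Lambda$.
The point $Q$ lies on $U$ or on the core of the invariant loop.
That loop is twice as high as the loops at $V$, so $Q$ has the same height as $U$ modulo $\Imag\Lambda$.
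Hence $3\Imag\tau\in\Imag\Lambda$.

By Lemma~\ref{lem:order}, $\Lambda^*$ is the union of the subgroups on which $2\tau$ and $3\tau$ respectively take integer values.
A group is not the union of two proper subgroups, and the claim follows.

Now fix a cusp of type (B) with $P\in U$, and take $Q=P_0$.
The homology of $X$ is generated by the core curves, three cycles through the three loops, and one cycle through the two edges.
The cycles through the two loops at $V$ can be chosen to be exchanged by $J$.
Take a cycle on $E$ that crosses its vanishing cycle once and avoids the images of the edges.
Its preimage under $\pi$ has period zero and crosses each loop once.
So $\Lambda$ is generated by $c_1$, $c_2$ and two more elements, and $\Lambda\cap\RR=\ZZ c_1+\ZZ c_2$.

On $U$ we have $\eta_1=\pm2\dlog\psi_1$ and $\eta_2=\pm\dlog\psi_2$, and $P_0$ is the point $p=0$.
Lemma~\ref{lem:constant} gives $\psi_1(P)^{2n}=\psi_2(P)^n=1$, with $n=2$ or $n=3$.
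Suppose $p(P)\neq0,\infty$.
Then $\psi_2(P)\neq\pm1$, so $n=3$.
Hence $p(P)/p_1$ and $p(P)/p_2$ both lie in $\QQ(\sqrt{-3})$.
But $p_1/p_2$ is real and irrational, a contradiction.
So $P$ is $P_0$ or $z_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(1) and Corollary~\ref{cor:main}}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Suppose that $P$ is periodic and not fixed by $J$.
Let $\Gamma$ be a torsion-free subgroup of finite index in the affine group that fixes $P$.
On each surface of the Teichm\"uller disc, choose $y$ with divisor \eqref{eq:div} and put
\[
\Theta=y(P)^{12}\Big/\Bigl(\prod_{i=0}^2\frac{dy}{\omega}(P_i)\ \prod_{i=1}^3\frac{y^4\omega}{dy}(z_i)\Bigr).
\]
Every factor is finite and nonzero, and $\Theta$ does not change when $y$ or $\omega$ is rescaled.
A point that is constant in flat coordinates defines a holomorphic section of the family over the disc.
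So $\Theta$ is a nonvanishing holomorphic function on $\HH/\Gamma$.

Consider a cusp, and scale $y$ so that it has a nonzero limit on $V$.
At a point $Q$ that is not a zero or pole of $y$, we have $|y(Q)|\asymp e^{-2\pi t\mu(Q)}$.
Here $\mu$ is a continuous piecewise linear function on the dual graph, in which each cylinder has length equal to its modulus, and $\mu(V)=0$.
The slope of $\mu$ is the winding number of $y$ around the cylinder.
Since $\mu$ is $J$-invariant, the argument principle and \eqref{eq:div} determine it:
\begin{itemize}
\item On a non-invariant loop, $\mu$ is constant.
\item On an invariant loop, $\mu$ increases with slope one from both ends to the core.
\item On the edges of type (A), $\mu$ is zero.
\item On the edges of types (B) and (C), $\mu$ increases with slope one from $0$ at $V$ to the modulus $m_2$ at the other component.
\end{itemize}
The factors at $P_i$ and $z_i$ have the orders of $y$ and $y^3$ at nearby points.
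So $|\Theta|\asymp e^{-2\pi t\nu}$, uniformly under horizontal shears, where
\[
\nu=12\mu(P)-\sum_{i=0}^2\mu(P_i)-3\sum_{i=1}^3\mu(z_i).
\]

We now apply Lemmas~\ref{lem:heights}, \ref{lem:odd} and~\ref{lem:U}.
In type (A), $P$ is not in the invariant loop, so $\mu(P)=0$. Since $\mu(P_1)=\mu(P_2)>0$, we get $\nu<0$.
In type (B), $P$ lies on $V$, in a loop at $V$, or on an edge one third of the way from $V$.
So $\mu(P)\le m_2/3$, and $\nu\le4m_2-3m_2-3m_2<0$.
In type (C), $P$ lies on $V$ or in a loop at $V$, so $\nu=-6m_2<0$.

Thus $1/\Theta$ is a nonvanishing holomorphic function on the finite-area surface $\HH/\Gamma$ that tends to zero at every cusp.
This contradicts the maximum principle.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The surface $(X,\omega)$ is primitive \cite{MMW,EMMW}.
A cover branched over periodic points is a Veech surface \cite{GHS}.
Conversely, affine automorphisms of a cover descend to the primitive surface \cite{MoPer}, so the branch points of a Veech cover are periodic.
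By \cite[Theorem 3.6]{AW}, two finitely blocked points are both periodic or have the same image in the minimal half-translation quotient, which here is $X/J$.
Both statements now follow from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
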